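\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\KK}{\mathcal K}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title[Stability criterion for inviscid resistive isentropic MHD]{A necessary and sufficient condition for the stability of the inviscid resistive isentropic compressible MHD system}
\author{Claude}
\date{Autonomous unpublished manuscript}

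\begin{abstract}
We consider the inviscid, resistive, isentropic compressible magnetohydrodynamic (MHD) system on $\T^3$ near the constant state $(\rho,u,H)=(1,0,w)$. For every $w\in\R^3$ and every $m>\frac52$, we prove that this state is stable in $H^m$ if and only if
$$\sum_{k\in\mathbb Z^3\setminus\{0\}}|k|^{6-2m}|w\cdot k|^{-4}<\infty .$$
When the series converges, small solutions are global and tend to zero in $H^m$. When it diverges, arbitrarily small smooth data produce arbitrarily large $H^m$ norms. For a Diophantine field with exponent $r$, this lowers the regularity required by Li and Qiao from above $9r+12$ to $m>2r+3$, and we also obtain the optimal decay rate. For almost every $w$, stability holds exactly when $m>7$.
\end{abstract}
\maketitle

\section{Introduction and Main Results}

An electrically conducting isentropic gas with density $\rho$, velocity $u$ and magnetic field $H$ obeys the compressible MHD system
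\begin{equation}\label{MHD}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\\
&\rho(\partial_tu+u\cdot\nabla u)+\nabla p(\rho)=H\cdot\nabla H-\tfrac12\nabla|H|^2+\dv\mathbb S,\\
&\partial_tH+u\cdot\nabla H-\nu\Delta H=H\cdot\nabla u-H\dv u,\qquad \dv H=0.
\end{aligned}\right.
\end{equation}
Here $\mathbb S$ is the viscous stress, $\nu\ge0$ is the resistivity, and $p$ is smooth with $p'>0$. With both viscosity and resistivity, the stability of constant states is classical \cite{Ka}. If one of them is missing, a constant background field $w$ can supply a weak substitute. On the torus this effect is usually quantified by the Diophantine condition
\begin{equation}\label{DC}
|w\cdot k|\ge c|k|^{-r}\quad\text{for some }c>0\text{ and all }k\in\mathbb Z^3\setminus\{0\}.
\end{equation}

For incompressible fluids with only one of the two diffusions, Chen--Zhang--Zhou \cite{CZZ} proved stability in $H^{4r+7}(\T^3)$ under \eqref{DC}. Xie--Jiu--Liu \cite{XJL} reached $H^m$ with $m>3r+3$, with the decay rate $t^{-(m-s)/(2r+2)}$ in $H^s$ for $r+1\le s\le m$. Bie--Fang--Zhou \cite{BFZ} treated integers $m>2r+\frac{11}2$ in the inviscid case, and all $s\in[0,m]$.

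For viscous non-resistive compressible fluids, see Wu--Zhai \cite{WZ} and Jiu--Liu--Xie \cite{JLX} under \eqref{DC}, and Li--Li--Wu--Xu \cite{LLWX} for a rational field and symmetric data. The ideal system with velocity damping is studied in \cite{QWXZ}.

For inviscid resistive compressible fluids with heat conduction, global solutions were obtained by Wang--Xin \cite{WX} in a strip, and by Wu--Xu--Zhai \cite{WXZ} in $H^N(\T^3)$, $N\ge4r+7$. The isentropic case is due to Li--Qiao \cite{LQ}, which is the work closest to this one. They assume \eqref{DC} and take data in $H^{N+d}$, where the integers $L,M,N,d$ satisfy
$$r+3\le L\le M-r-1,\qquad M\le N-r-2,\qquad d>2(N+r-L).$$
This forces $N\ge 3r+6$ and $N+d>9r+12$. We know of no later improvement for this system, and of no result showing that some such loss of regularity is necessary. The purpose of this paper is to find the exact condition on $w$ and on the Sobolev index.

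From now on $\mathbb S=0$, $\nu=1$ and $x\in\T^3=\R^3/\mathbb Z^3$. We write
$$U=(a,u,h):=(\rho-1,u,H-w),\qquad \beta:=p'(1),\qquad \ZZ:=2\pi\mathbb Z^3\setminus\{0\},$$
and call $U$ a solution if $(\rho,u,H)$ solves \eqref{MHD}. The norms of $H^s(\T^3)$ and $L^\infty(\T^3)$ are $\|\cdot\|_s$ and $\|\cdot\|_\infty$. Constants may depend on $w$, $p$ and the Sobolev indices, and $\lesssim_\Lambda$ indicates a further dependence on $\Lambda$. As in \cite{LQ}, we consider \emph{admissible} states, that is, those with
\begin{equation}\label{adm}
\dv h=0,\qquad\int a\,dx=0,\qquad\int\rho u\,dx=\int h\,dx=0 .
\end{equation}
These conditions are preserved by the flow. Set
$$q_k:=\frac{|k|^{3-m}}{|w\cdot k|^{2}}\in(0,\infty],\qquad S_m(w):=\sum_{k\in\ZZ}q_k^2 .$$

\begin{theorem}\label{th1}
Let $w\in\R^3$ and $m>\frac52$.

(i) If $S_m(w)<\infty$, there are $\eps_0,C>0$ such that every admissible $U_0$ with $\|U_0\|_m\le\eps_0$ generates a unique global solution $U\in C([0,\infty);H^m)$, and
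$$\sup_{t\ge0}\|U(t)\|_m+\int_0^\infty\|\nabla U\|_\infty\,dt\le C\|U_0\|_m,\qquad\lim_{t\to\infty}\|U(t)\|_m=0 .$$

(ii) If $S_m(w)=\infty$, then for every $\delta>0$ there is a smooth admissible solution on some interval $[0,T]$ such that
$$U(0)=(0,u_0,0),\qquad\|u_0\|_m\le\delta,\qquad\|u(T)\|_m\ge\delta^{-1}.$$
\end{theorem}

Thus $(1,0,w)$ is Lyapunov stable in $H^m$ under admissible perturbations if and only if $S_m(w)<\infty$. Let $r(w)\in[2,\infty]$ be the infimum of the exponents $r$ for which \eqref{DC} holds, with $r(w)=\infty$ if there is none.

\begin{corollary}\label{cor}
The state $(1,0,w)$ is stable in $H^m$ for $m>2r(w)+3$, and unstable for $\frac52<m<2r(w)+3$. It is unstable for every $w$ if $\frac52<m\le7$. For almost every $w$, it is stable if and only if $m>7$.
\end{corollary}

\begin{theorem}\label{th2}
Assume \eqref{DC} and let $M\ge m>2r+3$.

(i) If $U_0\in H^M$ is admissible and $\|U_0\|_m\le\eps_0$, with $\eps_0$ as in Theorem \ref{th1}, then
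$$\|U(t)\|_s\le C(1+t)^{-\frac{M-s}{2r+2}}\|U_0\|_M,\qquad0\le s\le M,\quad t\ge0 .$$

(ii) If also $\liminf_{|k|\to\infty}|k|^r|w\cdot k|<\infty$, this rate is optimal. There are smooth admissible solutions $U^j$ with $0<\|U^j(0)\|_M\le\eps_0$ and times $t_j\to\infty$ such that
$$\|U^j(t_j)\|_s\ge c\,t_j^{-\frac{M-s}{2r+2}}\|U^j(0)\|_M,\qquad0\le s\le M .$$
\end{theorem}

\begin{remark}
The theorem of \cite{LQ} follows by taking $m=N$ and $M=N+d$. The smallness condition no longer involves the higher norm. The decay exponent of $\|U\|_N^2$ rises from at most $\frac d{3r+3}$ to $\frac d{r+1}$. The hypothesis of Theorem \ref{th2}(ii) holds, for instance, for $w=(1,2^{1/3},2^{2/3})$ and $r=2$.
\end{remark}

\begin{remark}
Corollary \ref{cor} shows that a Diophantine condition is necessary for stability in any Sobolev space $H^m$, $m>\frac52$. At the borderline $m=2r(w)+3$, Theorem \ref{th1} still decides the question. Part (ii) of that theorem asserts norm inflation; it does not assert breakdown in finite time, which we leave open in general.
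\end{remark}

We outline the proof. The linearized system damps the frequency $k$ at least at a rate comparable to
\begin{equation}\label{gamma}
\gamma(k):=|k|^{-2}\min\{|w\cdot k|^2,|w\times k|^2\}.
\end{equation}
The second entry reflects the dissipation of $w\times\nabla a$ discovered in \cite{LQ}. We capture \eqref{gamma} by a compensating function of order $-1$ in the sense of Shizuta--Kawashima \cite{SK}, applied to dyadic blocks as in Danchin \cite{Da}, so that no derivative is lost. As in \cite{BFZ}, the Lipschitz norm is estimated by summing Fourier coefficients. Very few frequencies are nearly resonant, an observation due to R\"ussmann \cite{Ru}, and this removes the loss in the Sobolev embedding.

For instability, consider a shear flow of frequency $k$ and $H^m$ size $\delta_k$, directed almost along $w$. It lives for a time $|k|^2/|w\cdot k|^2$ and produces a total strain $\delta_kq_k$. If $\sum q_k^2=\infty$, we can make $\sum\delta_kq_k$ large while $\sum\delta_k^2$ is small. A short wave with wave vector orthogonal to $w$ is almost undamped, and the strain amplifies it by the lift-up effect \cite{EP}. The plan of first creating a large deformation and then adding a short wave comes from Bourgain--Li \cite{BL}, and we use geometric optics in the manner of \cite{FV,LH}. Short waves orthogonal to the field were used by Jiu--Xie \cite{JX} to prove non-uniform continuity for incompressible resistive MHD.

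The main difficulty occurs when $q_k$ is bounded. Many scales are then needed, and the coarse shears destroy the resonance of the fine ones. We therefore distort each fine shear in advance, so that it becomes a plane wave once the coarser flow has died out.

Section \ref{s2} collects preliminary lemmas, and Section \ref{s3} contains the a priori estimates. The strained solutions are constructed in Section \ref{s4}. The theorems are proved in Section \ref{s5}.

\section{Preliminaries}\label{s2}

We begin with the small divisors. Sums over $k$ run over $\ZZ$, and for $R\ge2\pi$ we put $\Omega(R):=\min_{|k|\le R}|w\cdot k|$. The pigeonhole principle gives $\Omega(R)\lesssim R^{-2}$. Hence \eqref{DC} forces $r\ge2$, and $S_m(w)=\infty$ for $m\le7$.

\begin{lemma}\label{count}
Assume \eqref{DC}. Then $\gamma(k)\gtrsim|k|^{-2r-2}$, and for $R\ge2\pi$ and $n\in\{2,4\}$,
\begin{gather*}
\sum_{|k|\le R}|w\cdot k|^{-n}\lesssim\Omega(2R)^{-n}\lesssim R^{nr},\\
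\sum_{|k|\le R}|w\times k|^{-4}\lesssim R^{2r-2},\qquad\sum_{|k|\le R}|w\times k|^{-2}\lesssim R^{r+\frac12}.
\end{gather*}
\end{lemma}

\begin{proof}
The numbers $w\cdot k$, $|k|\le R$, together with $0$, are $\Omega(2R)$-separated. This gives the first sum.

Next we recall Khintchine's transference argument. By the pigeonhole principle, each $k\in\ZZ$ is orthogonal to some $k'\in\ZZ$ with $|k'|\lesssim|k|^{1/2}$. Since $|w\cdot k'|\le|k'||w\times k|/|k|$, we get $|w\times k|\gtrsim|k|^{(1-r)/2}$. This proves the bound for $\gamma$. It also shows that the points $w\times k$, $|k|\le R$, together with $0$, form a $cR^{(1-r)/2}$-separated subset of a plane, which gives the second sum. The third follows from the second by the Cauchy--Schwarz inequality.
\end{proof}

A \emph{shell} is a set $\{k\in\ZZ:2^j\le|k|<2^{j+1}\}$.

\begin{lemma}\label{series}
If $\sup_kq_k<\infty$, then $m\ge7$ and \eqref{DC} holds with $r=\frac{m-3}2$. Moreover, if $k_j$ maximizes $q_k$ in the $j$-th shell, then
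\begin{equation}\label{equiv}
S_m(w)\lesssim\sum_{j\ge3}2^{j(6-2m)}\Omega(2^j)^{-4}\lesssim\sum_jq_{k_j}^2\le S_m(w).
\end{equation}
\end{lemma}

\begin{proof}
The first assertion follows from the definition of $q_k$ and from $r\ge2$. The first inequality in \eqref{equiv} is Lemma \ref{count} applied to each shell. For the second, use $\Omega(2^j)^{-4}\lesssim\sum_{i\le j}2^{i(2m-6)}q_{k_i}^2$ and $m>3$.
\end{proof}

We write the system as
\begin{equation}\label{P}
\mathcal P(U):=\partial_tU+B(U)\cdot\nabla U-(0,0,\Delta h)=0,
\end{equation}
where $B(U)\cdot\nabla=\sum_lB_l(U)\partial_l$ and, for $\xi\in\R^3$,
\begin{equation}\label{B}
\big(B(U)\cdot\xi-u\cdot\xi\big)\begin{pmatrix}\tilde a\\ \tilde u\\ \tilde h\end{pmatrix}
=\begin{pmatrix}\rho\,\xi\cdot\tilde u\\ \rho^{-1}\big[(p'(\rho)\tilde a+H\cdot\tilde h)\xi-(H\cdot\xi)\tilde h\big]\\ (\xi\cdot\tilde u)H-(H\cdot\xi)\tilde u\end{pmatrix}.
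\end{equation}
With $\mathcal A(U):=\operatorname{diag}(p'(\rho)/\rho,\rho I,I)$, the matrices $\mathcal AB_l$ are symmetric. By the local theory of symmetric hyperbolic--parabolic systems \cite{Ka}, smooth data with $\|U_0\|_\infty<\frac12$ generate a unique smooth solution. It can be continued as long as $\|U\|_\infty\le\frac12$ and $\|U\|_4$ stays bounded. We also put
$$LU:=B(0)\cdot\nabla U-(0,0,\Delta h),\qquad\mathcal N(U):=(B(U)-B(0))\cdot\nabla U,$$
so that $\mathcal P(U)=\partial_tU+LU+\mathcal N(U)$.

\begin{lemma}\label{compare}
On $[t_0,t_1]$, let $\mathcal P(U)=0$ and $\mathcal P(\bar U)=F+(0,0,\dv G)$. Suppose that $U$ and $\bar U$ are bounded by $\frac12$, and that their gradients have $L^1_tL^\infty_x$ norm at most $\Lambda$. Then
$$\sup_t\|U-\bar U\|_0\lesssim_\Lambda\|(U-\bar U)(t_0)\|_0+\|F\|_{L^1_tL^2_x}+\|G\|_{L^2_tL^2_x}.$$
\end{lemma}

\begin{proof}
The difference $E=U-\bar U$, with magnetic component $E_h$, satisfies
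$$\partial_tE+B(U)\cdot\nabla E-(0,0,\Delta E_h)=-(B(U)-B(\bar U))\cdot\nabla\bar U-F-(0,0,\dv G).$$
By the continuity equation, $|\partial_t\mathcal A(U)|\lesssim|\nabla U|$. Testing with $\mathcal A(U)E$ gives
$$\frac d{dt}\langle\mathcal A(U)E,E\rangle+\|\nabla E_h\|_0^2\lesssim(\|\nabla U\|_\infty+\|\nabla\bar U\|_\infty)\|E\|_0^2+\|F\|_0\|E\|_0+\|G\|_0^2,$$
and Gronwall's inequality concludes the proof.
\end{proof}

Let $\Delta_j$, $j\ge0$, be the usual Littlewood--Paley blocks. On $\T^3$ they sum to the identity minus the mean. We use the following standard estimates; see \cite[Chapter 2, in particular Lemma 2.100]{BCD}, whose proofs apply on the torus.

\begin{lemma}\label{calc}
For $s>0$ and smooth $\Phi$ with $\Phi(0)=0$,
\begin{gather*}
\|fg\|_s\lesssim\|f\|_\infty\|g\|_s+\|f\|_s\|g\|_\infty,\qquad\|\Phi(f)\|_s\le C(\Phi,\|f\|_\infty)\|f\|_s,\\
\Big(\sum_j2^{2js}\|[\Delta_j,f]\nabla g\|_0^2\Big)^{1/2}\lesssim\|\nabla f\|_\infty\|g\|_s+\|\nabla g\|_\infty\|f\|_s .
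\end{gather*}
\end{lemma}

\section{A Priori Estimates}\label{s3}

Let $L(k)$ be the symbol of $L$, and let $c_0>0$ be such that $\mathcal A(U)\ge2c_0$ for $|U|\le\frac12$.

\begin{lemma}\label{linear}
There are Hermitian matrices $K(k)$, $k\in\ZZ$, with $|K(k)|\le c_0/|k|$ and
\begin{equation}\label{comp}
2\re\langle K(k)L(k)U,U\rangle+|k|^2|h|^2\ge c\gamma(k)|U|^2,\qquad U=(a,u,h)\in\mathbb C^7 .
\end{equation}
Consequently, $|e^{-tL(k)}|\lesssim e^{-c\gamma(k)t}$.
\end{lemma}

\begin{proof}
Put $\kappa=|k|$ and $n=k/\kappa$. Decompose $w=\theta n+w_\perp$ and $u=u_1n+u_\perp$ orthogonally, and set
$$\omega=|w_\perp|,\qquad Ju=\theta u-(n\cdot u)w=\theta u_\perp-u_1w_\perp .$$
The equation $U'=-L(k)U$ reads
$$a'=-i\kappa u_1,\qquad u'=-i\beta\kappa an+i\kappa J^\top h,\qquad h'=-\kappa^2h+i\kappa Ju .$$
In particular $(Ju)'=i\beta\kappa aw_\perp+i\kappa JJ^\top h$. For the forms
$$I_1=-\kappa^{-1}\re(i\bar h\cdot Ju),\qquad I_2=\kappa^{-1}\re(i\bar a\,w_\perp\cdot Ju),\qquad I_3=\kappa^{-1}\omega^2\re(i\bar au_1),$$
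direct differentiation gives
\begin{align*}
I_1'&\le-\tfrac12|Ju|^2+C\kappa^2|h|^2+C\omega|a||h|,\\
I_2'&\le-\beta\omega^2|a|^2+\omega|u_1||Ju|+C\omega|a||h|,\\
I_3'&\le-\omega^2|u_1|^2+\beta\omega^2|a|^2+C\omega|a||h| .
\end{align*}
Hence $I=4I_1+I_2+\frac12I_3$ satisfies
$$I'\le-|Ju|^2-\tfrac14\omega^2\big(\beta|a|^2+|u_1|^2\big)+C\kappa^2|h|^2 .$$
Since $\theta^2|u_\perp|^2\le2|Ju|^2+2\omega^2|u_1|^2$ and $\gamma(k)=\min\{\theta^2,\omega^2\}$, we obtain $I'\le-c\gamma(k)|U|^2+C\kappa^2|h|^2$. Let $K(k)$ be the matrix of a small multiple of $I$, which proves \eqref{comp}. Finally, $\langle\mathcal A(0)U,U\rangle'=-2\kappa^2|h|^2$, so $\langle(\mathcal A(0)+K(k))U,U\rangle$ decays at the rate $c\gamma(k)$.
\end{proof}

We set $K(0)=0$. In the next two lemmas, $U$ is a smooth admissible solution on $[0,T]$ with $\|U\|_\infty\le\frac12$. By \eqref{adm}, each component of $U$ vanishes somewhere, and $|\int u|=|\int au|\le\frac12\|u\|_0$. Therefore
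\begin{equation}\label{poinc}
\|U\|_\infty\lesssim\|\nabla U\|_\infty,\qquad\|U\|_s^2\simeq\sum_{k\in\ZZ}|k|^{2s}|\widehat U(k)|^2\quad(s\ge0).
\end{equation}
With $U_j=\Delta_jU$, define
$$X_j^2:=\langle\mathcal A(U)U_j,U_j\rangle+\langle K(D)U_j,U_j\rangle\simeq\|U_j\|_0^2,\qquad\mathcal D_j:=\sum_k\gamma(k)|\widehat{U_j}(k)|^2 .$$

\begin{lemma}\label{block}
There are functions $g_j(t)\ge0$ such that, for every $s>0$,
\begin{equation}\label{blockineq}
\frac d{dt}X_j^2+c\mathcal D_j\le g_jX_j,\qquad\Big(\sum_j2^{2js}g_j^2\Big)^{1/2}\lesssim\|\nabla U\|_\infty\|U\|_s .
\end{equation}
\end{lemma}

\begin{proof}
Apply $\Delta_j$ to \eqref{P} and test with $\mathcal A(U)U_j$. By symmetry,
$$\frac d{dt}\langle\mathcal A(U)U_j,U_j\rangle+2\|\nabla h_j\|_0^2\lesssim\big(\|\nabla U\|_\infty\|U_j\|_0+\|[\Delta_j,B(U)]\cdot\nabla U\|_0\big)\|U_j\|_0 .$$
Since $\partial_tU_j+LU_j=-\Delta_j\mathcal N(U)$, Lemma \ref{linear} gives
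$$\frac d{dt}\langle K(D)U_j,U_j\rangle+c\mathcal D_j\le\|\nabla h_j\|_0^2+C2^{-j}\|\Delta_j\mathcal N(U)\|_0\|U_j\|_0 .$$
Adding the two, we obtain the first inequality with
$$g_j=C\big(\|\nabla U\|_\infty\|U_j\|_0+\|[\Delta_j,B(U)]\cdot\nabla U\|_0+2^{-j}\|\Delta_j\mathcal N(U)\|_0\big).$$
The commutator is controlled by Lemma \ref{calc}. We also have $\|\mathcal N(U)\|_{s-1}\lesssim\|\nabla U\|_\infty\|U\|_s$. For $s>1$ this follows from Lemma \ref{calc} and \eqref{poinc}, and for $s\le1$ from $|\mathcal N(U)|\lesssim|U||\nabla U|$.
\end{proof}

\begin{lemma}\label{sob}
If $\int_0^T\|\nabla U\|_\infty dt\le\Lambda$, then $\|U(t)\|_s\lesssim_\Lambda\|U(0)\|_s$ for all $s\ge0$. If \eqref{DC} also holds, then
\begin{equation}\label{decay}
\|U(t)\|_s\lesssim_\Lambda(1+t)^{-\frac{M-s}{2r+2}}\|U(0)\|_M,\qquad0\le s\le M .
\end{equation}
\end{lemma}

\begin{proof}
For $s>0$, Lemma \ref{block} shows that $\mathcal E_s:=\sum_j2^{2js}X_j^2\simeq\|U\|_s^2$ satisfies
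$$\mathcal E_s'+c\sum_k|k|^{2s}\gamma(k)|\widehat U(k)|^2\le C\|\nabla U\|_\infty\mathcal E_s .$$
The same computation without $\Delta_j$ gives this inequality for $s=0$, with $\mathcal E_0:=\langle(\mathcal A(U)+K(D))U,U\rangle$. The first assertion follows.

Now assume \eqref{DC}, let $s<M$, and put $\vartheta=\frac{r+1}{M-s}$. By Lemma \ref{count}, \eqref{poinc} and H\"older's inequality, the sum above is at least $c\mathcal E_s^{1+\vartheta}\|U\|_M^{-2\vartheta}$. Thus $y=\mathcal E_s\exp(-C\int_0^t\|\nabla U\|_\infty)$ satisfies $y'\le-c_\Lambda\|U(0)\|_M^{-2\vartheta}y^{1+\vartheta}$, which gives \eqref{decay}.
\end{proof}

Lemma \ref{sob} yields the following \emph{continuation principle}. If the data are smooth, admissible, and small in $H^2$ depending on $\Lambda$, then the solution stays smooth, with $\|U\|_\infty\le\frac14$, as long as $\int_0^t\|\nabla U\|_\infty\le\Lambda$.

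\begin{proposition}\label{key}
Let $S_m(w)<\infty$. Smooth admissible data that are small enough in $H^m$ generate global smooth solutions, and
\begin{equation}\label{keyest}
\Big(\sum_j2^{2jm}\sup_{t\ge0}\|U_j(t)\|_0^2\Big)^{1/2}+\int_0^\infty\|\nabla U\|_\infty dt\lesssim\|U_0\|_m .
\end{equation}
\end{proposition}

\begin{proof}
Put $\kappa_j=\sum_{|k|\le2^{j+3}}\gamma(k)^{-1}$. By Lemmas \ref{series} and \ref{count}, with $r=\frac{m-3}2\ge2$,
$$\kappa_j\lesssim2^{2j}\big(\Omega(2^{j+4})^{-2}+2^{j(r+\frac12)}\big).$$
Hence, by \eqref{equiv},
\begin{equation}\label{kappa}
\sum_j2^{2j(1-m)}\kappa_j^2\lesssim S_m(w)+\sum_j2^{j(1-2r)}<\infty .
\end{equation}

Work on an interval $[0,T]$ with $\int_0^T\|\nabla U\|_\infty\le1$. By the Cauchy--Schwarz inequality,
$$X_j\|U_j\|_\infty\lesssim\Big(\sum_k|\widehat{U_j}(k)|\Big)^2\le\kappa_j\mathcal D_j .$$
Dividing \eqref{blockineq} by $X_j$ gives $2X_j'+c\kappa_j^{-1}\|U_j\|_\infty\le g_j$ almost everywhere. (On the zero set of the Lipschitz function $X_j$, the left side vanishes almost everywhere.) Therefore
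$$\sup_{[0,T]}X_j+\kappa_j^{-1}\int_0^T\|U_j\|_\infty dt\lesssim y_j:=X_j(0)+\int_0^Tg_j\,dt .$$
By Minkowski's inequality and Lemmas \ref{block} and \ref{sob}, $\sum_j2^{2jm}y_j^2\lesssim\|U_0\|_m^2$. With Bernstein's inequality and \eqref{kappa}, this gives
$$\int_0^T\|\nabla U\|_\infty dt\lesssim\sum_j2^j\kappa_jy_j\lesssim\|U_0\|_m .$$
For small data the left side is at most $\frac12$, and the continuation principle finishes the proof.
\end{proof}

\section{Construction of Strained Solutions}\label{s4}

A state is called \emph{symmetric} if $a,h$ are even in $x$ and $u$ is odd. The flow preserves this property. For a symmetric solution the origin is a stagnation point. Data $(0,u_0,0)$ with $u_0$ odd are symmetric and admissible.

\subsection{Short waves}
Let $V=(\rho-1,v,H-w)$ be a smooth symmetric admissible solution on $[0,T]$ with
\begin{equation}\label{Vhyp}
\|V\|_\infty\le\tfrac14,\qquad\|V(0)\|_m\le1,\qquad\int_0^T\|\nabla V\|_\infty dt\le\Lambda .
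\end{equation}
Write $D_t=\partial_t+v\cdot\nabla$ and $(\nabla v)_{ij}=\partial_jv_i$. Let $Y(t,x)\in\R^3$ be the position at time $T$ of the particle that is at $x$ at time $t$. Given a unit vector $n$ and a smooth even field $b_T\perp n$, we solve backward in time
\begin{equation}\label{ray}
\begin{gathered}
D_t\xi=-(\nabla v)^\top\xi,\qquad D_tb=-(\nabla v)b+2\frac{\xi\cdot(\nabla v)b}{|\xi|^2}\,\xi-\mu b,\\
\mu:=\frac{(H\cdot\xi)^2}{\rho|\xi|^2},\qquad(\xi,b)|_{t=T}=(n,b_T).
\end{gathered}
\end{equation}
Then $\xi=\nabla(n\cdot Y)$ and $e^{-\Lambda}\le|\xi|\le e^\Lambda$. Also $\xi\cdot b=0$, because $D_t(\xi\cdot b)=-\mu\,\xi\cdot b$. The map $Y$ is odd, while $\xi$ and $b$ are even. Put
$$\Theta(V):=\int_0^Tt^{1/2}\|w\cdot\nabla(w\times v)\|_\infty dt .$$

\begin{lemma}\label{damping}
Along every particle path,
$$\int_0^T\mu\,dt\lesssim_\Lambda T|w\cdot n|^2+\Theta(V)^2+\|V(0)\|_m .$$
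\end{lemma}

\begin{proof}
By \eqref{poinc} and Lemma \ref{sob}, $\int_0^T\|H-w\|_\infty^2dt\lesssim_\Lambda\|V(0)\|_m$. It remains to treat $w\cdot\xi$, and we may assume $w\ne0$. We have $D_t(w\cdot\xi)=-\xi\cdot(w\cdot\nabla v)$. The identity $|w|^2\xi\cdot y=(w\cdot\xi)(w\cdot y)+(w\times\xi)\cdot(w\times y)$ gives
$$|D_t(w\cdot\xi)|\lesssim_\Lambda\|\nabla v\|_\infty|w\cdot\xi|+\|w\cdot\nabla(w\times v)\|_\infty .$$
Hence $|w\cdot\xi(t)|\lesssim_\Lambda|w\cdot n|+\int_t^T\|w\cdot\nabla(w\times v)\|_\infty$. By Minkowski's inequality, the last integral has $L^2(0,T)$ norm at most $\Theta(V)$.
\end{proof}

For $R_0\ge2$, fix a smooth real radial function $\chi$ that is supported in $\{(2R_0)^{-1}\le|\xi|\le2R_0\}$ and equals $1$ on $\{R_0^{-1}\le|\xi|\le R_0\}$.

\begin{lemma}\label{wave}
There is $\eps=\eps(m)\in(0,\frac1{24m}]$ such that the following holds for all $N\ge N_0(m,\Lambda,R_0)$. Let $V$ satisfy \eqref{Vhyp}, and let $\KK\subset\{k\in\ZZ:N\le|k|\le N^{1+\eps}\}$ have at most one point in each shell. For $k\in\KK$, let $(\xi_k,b_k)$ solve \eqref{ray} with $n=k/|k|$. Assume that $R_0^{-1}\le|\xi_k(0)|\le R_0$ on the support of $b_k(0)$, and that
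\begin{equation}\label{Q}
T+\sup_{[0,T]}\big(\|V\|_{C^3}+\|\xi_k\|_{C^3}+\|b_k\|_{C^3}\big)\le N^\eps .
\end{equation}
Set
\begin{equation}\label{zk}
z_k:=|k|^{-m}\chi(D/|k|)\big(b_k\sin(k\cdot Y)\big)\big|_{t=0}.
\end{equation}
Then the solution $U$ with data $V(0)+(0,\sum_\KK z_k,0)$ is smooth and symmetric on $[0,T]$, and
\begin{gather}
\sup_{[0,T]}\|U-V\|_{W^{1,\infty}}\le N^{-(2m-5)/4},\label{W1}\\
\Big\|U(T)-V(T)-\sum_\KK|k|^{-m}\big(0,b_k(T)\sin(k\cdot x),0\big)\Big\|_0\le N^{-m-\frac12}.\label{W2}
\end{gather}
\end{lemma}

\begin{proof}
In this proof, the constant $C$ in $N^{C\eps}$ depends only on $m$. Fix $k$, write $\lambda=|k|$, and drop the index from $\xi_k,b_k$. We apply the linearization $\mathcal P'(V)$ to
$$W_k=\big[(0,b,0)+\lambda^{-1}(a_1,b_1,h_1)\big]e^{ik\cdot Y}.$$
This function is periodic, and $D_t(k\cdot Y)=0$, $\nabla(k\cdot Y)=\lambda\xi$. By \eqref{B} and $\xi\cdot b=0$, the coefficient of $\lambda e^{ik\cdot Y}$ is $(0,0,|\xi|^2h_1-i(H\cdot\xi)b)$. The first two components of the coefficient of $e^{ik\cdot Y}$ are
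\begin{gather*}
\dv(\rho b)+i\rho\,\xi\cdot b_1,\\
D_tb+(\nabla v)b-i\rho^{-1}(H\cdot\xi)h_1+i\rho^{-1}\big(p'(\rho)a_1+H\cdot h_1\big)\xi .
\end{gather*}
By \eqref{ray}, all of these vanish if
$$h_1=\frac{i(H\cdot\xi)}{|\xi|^2}b,\qquad b_1=\frac{i\dv(\rho b)}{\rho|\xi|^2}\xi,\qquad p'(\rho)a_1=2i\rho\frac{\xi\cdot(\nabla v)b}{|\xi|^2}-H\cdot h_1 .$$
Let $f$ be the third component of the coefficient of $e^{ik\cdot Y}$. Then
$$fe^{ik\cdot Y}=\dv\Big(\frac{f\otimes\xi}{i\lambda|\xi|^2}e^{ik\cdot Y}\Big)-\dv\Big(\frac{f\otimes\xi}{i\lambda|\xi|^2}\Big)e^{ik\cdot Y}.$$
Eliminate time derivatives by \eqref{P} and \eqref{ray}. All remaining coefficients are then polynomials in $|\xi|^{-2}$ and in derivatives of $V,\xi,b$ of order at most three, with coefficients smooth in $V$. So \eqref{Q} gives
$$\mathcal P'(V)W_k=F_k+(0,0,\dv G_k),\qquad\|F_k\|_\infty+\|G_k\|_\infty\lesssim N^{C\eps-1}.$$

Let $W=\sum_\KK|k|^{-m}\operatorname{Im}W_k$. Then $\|W\|_\infty\lesssim N^{C\eps-m}$ and $\|\nabla W\|_\infty\lesssim N^{C\eps+1-m}$. Hence
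$$|\mathcal P(V+W)-\mathcal P'(V)W|\lesssim|W|^2|\nabla V|+|W||\nabla W|\lesssim N^{C\eps+1-2m}\le N^{C\eps-m-1}.$$
Next, write $\chi(D/\lambda)$ as a convolution and expand the amplitude and the phase by Taylor's formula. This gives
$$\big\|\chi(D/\lambda)(be^{ik\cdot Y})-\chi(\xi)be^{ik\cdot Y}\big\|_\infty\lesssim\lambda^{-1}\big(\|\nabla b\|_\infty+\|b\|_\infty\|\nabla\xi\|_\infty\big).$$
Since $\chi(\xi)b=b$ at $t=0$, we get $\|(U-V-W)(0)\|_0\lesssim N^{C\eps-m-1}$. Also $\|U(0)\|_m\lesssim N^{C\eps}$, and each $z_k$ is odd.

Consider the maximal interval on which $U$ is smooth and obeys the bound in \eqref{W1}. There $\|U\|_\infty\le\frac12$ and $\int\|\nabla U\|_\infty\le\Lambda+1$, provided $\eps<\frac{2m-5}4$. Lemmas \ref{compare} and \ref{sob} yield
$$\|U-V-W\|_0\lesssim N^{C\eps-m-1},\qquad\|U-V\|_0\lesssim N^{C\eps-m},\qquad\|U-V\|_m\lesssim N^{C\eps}.$$
Interpolating at $s=\frac52+\frac{2m-5}8$ gives $\|U-V\|_{W^{1,\infty}}\lesssim N^{C\eps-3(2m-5)/8}$. For $\eps$ small and $N$ large, this holds at $t=0$ and improves \eqref{W1}, so the interval is $[0,T]$. Finally, \eqref{W2} follows from the bound on $U-V-W$ and from $Y(T,x)=x$.
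\end{proof}

\subsection{Large strain from small data}
Put $\theta_k=w\cdot k/|k|$, so that $q_k=|k|^{1-m}\theta_k^{-2}$. If $w\ne0$, let $e=w/|w|$. For small $\theta_k$, let $e_k$ be the unit vector in the direction of the projection of $w$ onto $k^\perp$. Then
\begin{equation}\label{pol}
|e_k-e|\lesssim|\theta_k|,\qquad|e_k\cdot k'|\lesssim(|\theta_k|+|\theta_{k'}|)|k'| .
\end{equation}
If $w=0$, only one frequency $k$ is used, and we let $e=e_k$ be any unit vector orthogonal to it. The shear flow $\bar U=(0,Ae_k\sin(k\cdot x),0)$ is almost stationary:
\begin{equation}\label{shear}
\mathcal P(\bar U)=(0,0,\dv G),\qquad G=-\frac{\theta_k}{|k|}A\sin(k\cdot x)\,e_k\otimes k,\qquad|G|\le A|\theta_k| .
\end{equation}

\begin{proposition}\label{background}
Let $S_m(w)=\infty$, $\Lambda\ge1$ and $\eta\in(0,1)$. There are a smooth symmetric solution $V$ on some interval $[0,T]$, with $V(0)=(0,v_0,0)$ and $\|V\|_\infty\le\frac14$, a unit vector $e'\perp e$, and a function $\alpha\ge0$ with $\int_0^T\alpha\,dt=\Lambda$, such that
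\begin{gather*}
\int_0^T\|\nabla V\|_\infty dt\le2\Lambda+1,\\
\|V(0)\|_m+\Theta(V)+\int_0^T|\nabla v(t,0)-\alpha(t)\,e\otimes e'|\,dt\le\eta .
\end{gather*}
\end{proposition}

\begin{proof}
Constants in this proof may depend on $\Lambda$. Let $\eta'>0$ be small depending on $\Lambda$ and $\eta$.

\medskip
\noindent\textbf{Case 1: $\sup_kq_k=\infty$.} Choose $k$ with $q_k$ large, possibly infinite, and set
$$A=\eta'|k|^{-m},\qquad\alpha=A|k|,\qquad T=\Lambda/\alpha .$$
Both $\theta_k^2=|k|^{1-m}/q_k$ and $\tau:=\theta_k^2T=\Lambda/(\eta'q_k)$ can be made as small as we wish. Let $V$ be the solution with the data $\bar U$ of \eqref{shear}. By uniqueness and translation invariance, $V$ is a $2\pi$-periodic function of $k\cdot x$. As long as $t\le T$ and $\int_0^t\|\nabla V\|_\infty\le2\Lambda$, Lemmas \ref{compare} and \ref{sob} give
$$\|V-\bar U\|_0\lesssim A\tau^{1/2},\qquad\|V-\bar U\|_2\lesssim A|k|^2 .$$
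The one-dimensional inequality $\|f'\|_\infty\lesssim\|f\|_{L^2}^{1/4}\|f''\|_{L^2}^{3/4}$, applied in the variable $k\cdot x$, yields $\|\nabla(V-\bar U)\|_\infty\lesssim\alpha\tau^{1/8}$. Since $\|\nabla\bar U\|_\infty=\alpha$, the continuation principle shows that these bounds hold on $[0,T]$.

As $V$ depends only on $k\cdot x$, we have $|w\cdot\nabla V|=|\theta_k||\nabla V|$, and so $\Theta(V)\lesssim\tau^{1/2}$. Let $e'$ be the direction of $k-(e\cdot k)e$. Then $|e_k\otimes k/|k|-e\otimes e'|\lesssim|\theta_k|$, and all the assertions follow.

\medskip
\noindent\textbf{Case 2: $\sup_kq_k<\infty$.} By Lemma \ref{series}, $m\ge7$ and \eqref{DC} holds with $2r+2=m-1$. Let $\eps$ be as in Lemma \ref{wave}. A number $\sigma\in(0,\eps)$ and a large integer $M$, both depending only on $m$, are fixed below.

\smallskip
\emph{Step 1. Choice of the frequencies.} By \eqref{equiv}, $\sum_jq_{k_j}^2=\infty$. The terms with $q_{k_j}<|k_j|^{5-m}$ have a finite sum, and we discard them. The remaining frequencies satisfy
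\begin{equation}\label{theta}
|k|^{1-m}\lesssim\theta_k^2\le|k|^{-4}.
\end{equation}
By compactness of the sphere, there is a unit vector $e'$ such that the series still diverges when $k/|k|$ is restricted to any neighborhood of $e'$. By \eqref{theta}, $e'\perp w$. We keep only the frequencies with $|k/|k|-e'|\le\eta'$.

Now group them into the windows $2^{(1+\eps)^i}\le|k|<2^{(1+\eps)^{i+1}}$. For any integer $i_0\geq1$, the series diverges on the windows of some residue class of $i$ modulo $i_0$. Hence we can find finitely many sets $\KK_1,\dots,\KK_{l_*}$, whose union $\KK$ has at most one point in each shell, such that
$$\KK_l\subset\{N_l\le|k|\le N_l^{1+\eps}\},\qquad N_{l+1}\ge N_l^{8m/\sigma},$$
and such that $N_1$ and $S:=\sum_\KK q_k^2$ are both as large as we wish. No constant below depends on $l$, $l_*$, $S$ or $N_1$. Put
$$\delta_k=\frac{\Lambda q_k}S,\qquad A_k=\delta_k|k|^{-m},\qquad\alpha(t)=\sum_\KK A_k|k|e^{-\theta_k^2t}.$$
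Then
\begin{equation}\label{sums}
\int_0^\infty\alpha\,dt=\sum_\KK\frac{A_k|k|}{\theta_k^2}=\Lambda,\qquad\sum_\KK\delta_k^2=\frac{\Lambda^2}S\le1 .
\end{equation}

\smallskip
\emph{Step 2. Approximate solutions.} Define $Z^l=(Z^l_a,Z^l_u,Z^l_h)$ by
$$Z^l_u=\sum_{\KK_l}A_ke^{-\theta_k^2t}e_k\sin(k\cdot x),\quad Z^l_h=\sum_{\KK_l}A_ke^{-\theta_k^2t}\frac{\theta_k}{|k|}e_k\cos(k\cdot x),\quad Z^l_a=-\frac{w\cdot Z^l_h}\beta .$$
Direct substitution gives $\partial_tZ^l+LZ^l=(\partial_tZ^l_a,0,\partial_tZ^l_h)$. By \eqref{theta}, this has $L^1_tL^\infty_x$ norm $O(N_l^{-m-3})$. By \eqref{B}, \eqref{pol} and \eqref{theta},
$$|\mathcal N(Z^l)|\lesssim|Z^l_u\cdot\nabla Z^l|+(|Z^l_a|+|Z^l_h|)|\nabla Z^l|\lesssim N_l^{-2}\sum_{\KK_l}A_ke^{-\theta_k^2t}\sum_{\KK_l}A_{k'}|k'| .$$
The last sum is $O(N_l^{1-m})$. Using \eqref{sums}, we obtain
\begin{equation}\label{Zest}
\int_0^\infty\|\mathcal P(Z^l)\|_0dt\lesssim N_l^{-m-2},\qquad\int_0^\infty\|Z^l\|_\infty dt\lesssim N_l^{-1}.
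\end{equation}
Moreover, since $|w\times e_k|\lesssim|\theta_k|$,
\begin{equation}\label{Zsum}
\sum_l\int_0^\infty\|\nabla Z^l\|_\infty dt\le2\Lambda,\qquad\sum_l\Theta(Z^l)\lesssim\sum_\KK\frac{A_k|k|}{|\theta_k|}\lesssim N_1^{-2},
\end{equation}
where $\Theta$ is taken over $[0,\infty)$.

\smallskip
\emph{Step 3. The induction.} For a time interval $I$, let
$$\tn f_I:=\int_I\big(\|\nabla f\|_\infty+t^{1/2}\|w\cdot\nabla f\|_\infty\big)dt\lesssim\int_I(1+t)^{1/2}\|f\|_3\,dt .$$
Set $R_0=e^{2\Lambda+1}$ and $U^0=0$. We construct global smooth symmetric solutions $U^l$, bounded by $\frac14$, with the following properties.
\begin{itemize}
\item[(a)] $U^l(0)=U^{l-1}(0)+(0,\sum_{\KK_l}z_k,0)$, where $\|z_k\|_0\le C_*A_k$ with $C_*=C_*(\Lambda)$, and $\widehat{z_k}$ is supported in $\{|k|/(2R_0)\le|\xi|\le2R_0|k|\}$.
\item[(b)] $\tn{U^l-U^{l-1}-Z^l}_{[0,\infty)}\le N_l^{-1/8}$.
\end{itemize}
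The supports in (a) have bounded overlap. So (a), up to level $l$, implies
\begin{equation}\label{data}
\|U^l(0)\|_m\lesssim S^{-1/2},\qquad\|U^l(0)\|_M\lesssim N_l^{(1+\eps)M-m}.
\end{equation}
By \eqref{Zsum}, property (b), up to level $l$, implies
\begin{equation}\label{Ul}
\int_0^\infty\|\nabla U^l\|_\infty dt\le2\Lambda+1,\qquad\Theta(U^l)\lesssim N_1^{-1/8}.
\end{equation}
We take $S$ and $N_1$ so large that $\|U^l(0)\|_m\le1$ and $\Theta(U^l)\le1$, and that the continuation principle applies with the bound $2\Lambda+2$.

Suppose that $V:=U^{l-1}$ has been constructed. Write $N=N_l$, $Z=Z^l$ and $T_0=N^\sigma$. For $k\in\KK_l$, solve \eqref{ray} on $[0,T_0]$ with terminal data $(k/|k|,\delta_ke_k)$. Since $T_0\theta_k^2\le1$, Lemma \ref{damping} gives $\int_0^{T_0}\mu\,dt\lesssim1$ on every path. Hence $|b_k|\le C_*\delta_k$, where $C_*$ depends on $\Lambda$ but not on $l$.

By Lemma \ref{sob} and $m\ge7$, we have $\|V\|_{C^4}\lesssim1$. Differentiate \eqref{ray} up to three times, first for $\xi$ and then for $b$. Each derivative solves a linear equation along the paths. Its coefficient is $O(|\nabla v|+\mu)$, and its source is polynomial in quantities already estimated. Thus $\|\xi_k\|_{C^3}+\|b_k\|_{C^3}\lesssim T_0^{C_1}$ for an absolute constant $C_1\ge1$. We fix $\sigma=\eps/(2C_1)$, so that \eqref{Q} holds on $[0,T_0]$.

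Define $z_k$ by \eqref{zk}, and let $U=U^l$ be the solution given by Lemma \ref{wave}. Then (a) holds. By \eqref{W1} and $\|\nabla Z\|_\infty\lesssim N^{1-m}$,
\begin{equation}\label{early}
\tn{U-V-Z}_{[0,T_0]}\lesssim N^{-1}.
\end{equation}
If $l=1$, then $V=0$. If $l>1$ and $t\ge T_0$, then $N_{l-1}^2\le t^{1/(4m)}$, so for large $M$ the estimates \eqref{decay} and \eqref{data} give
\begin{equation}\label{Vtail}
\|V(t)\|_3\lesssim t^{-\frac{M-3}{m-1}}N_{l-1}^{2M}\le t^{-\frac M{2m}}\le N^{-m-1}t^{-2}.
\end{equation}
Let $E=U-Z$. By \eqref{theta}, $Z(T_0)$ differs from $\sum_{\KK_l}(0,A_ke_k\sin(k\cdot x),0)$ by $O(N^{-m-2})$. So \eqref{W2} and \eqref{Vtail} yield
\begin{equation}\label{ET0}
\|E(T_0)\|_0\lesssim N^{-m-\frac12}.
\end{equation}

\smallskip
\emph{Step 4. Proof of (b).} Let $[0,T^*)$ be the maximal interval on which $U$ is smooth and $\int_0^t\|\nabla U\|_\infty<2\Lambda+2$. Then $T^*>T_0$. We estimate $E$ on $I=[T_0,T^*)$. By \eqref{Zest}, \eqref{data}, \eqref{ET0} and Lemmas \ref{compare} and \ref{sob},
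$$\|E\|_0\lesssim N^{-m-\frac12},\qquad\|E\|_M\lesssim N^{(1+\eps)M-m}.$$
Interpolation gives $\|E\|_1\lesssim N^{-m+\frac23}$. Now $\partial_tE+LE=F$, where
$$F=-\mathcal P(Z)-(B(U)-B(Z))\cdot\nabla U-(B(Z)-B(0))\cdot\nabla E .$$
By \eqref{Zest},
$$\int_I\|F\|_0dt\lesssim N^{-m-2}+\int_I\big(\|E\|_0\|\nabla U\|_\infty+\|Z\|_\infty\|E\|_1\big)dt\lesssim N^{-m-\frac13}.$$
Lemma \ref{linear} and Duhamel's formula then give
\begin{equation}\label{duh}
\int_I|\widehat E(t,k)|\,dt\le\frac{y_k}{\gamma(k)},\qquad\Big(\sum_ky_k^2\Big)^{1/2}\lesssim N^{-m-\frac13}.
\end{equation}
Put $R=N^{1+2\eps}$ and $T_1=R^{m-1}=R^{2r+2}$. We split $\tn E_I$ into three parts.

First, take $t\le T_1$ and $|k|\le R$. By Lemma \ref{count},
\begin{align*}
\sum_{|k|\le R}\frac{|k|^2}{\gamma(k)^2}&\lesssim R^6\sum_{|k|\le R}\big(|w\cdot k|^{-4}+|w\times k|^{-4}\big)\lesssim R^{4r+6},\\
T_1\sum_{|k|\le R}\frac{|w\cdot k|^2}{\gamma(k)^2}&\lesssim T_1\sum_{|k|\le R}\big(R^4|w\cdot k|^{-2}+R^6|w\times k|^{-4}\big)\lesssim R^{4r+6}.
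\end{align*}
Since $4r+6=2m$, \eqref{duh} bounds this part by $CR^mN^{-m-1/3}\le CN^{-1/4}$.

Second, take $t\le T_1$ and $|k|>R$. Here
$$\sum_{|k|>R}|k||\widehat E(t,k)|\lesssim R^{3-M}\|E\|_M\lesssim R^3N^{-\eps M}.$$

Third, take $t\ge T_1$. By \eqref{decay} and \eqref{data} for $U$, and by \eqref{theta} for $Z$,
$$\|U(t)\|_3+\|Z(t)\|_3\lesssim t^{-\frac{M-3}{m-1}}N^{(1+\eps)M}\le(T_1/t)^2R^3N^{-\eps M}.$$
The second and third parts together contribute at most $CT_1^{3/2}R^3N^{-\eps M}$. This is $O(N^{-1})$ when $M$ is large enough.

Combining these bounds with \eqref{early} and \eqref{Vtail}, we get $\tn{U-V-Z}_{[0,T^*)}\lesssim N^{-1/4}$. For large $N_1$ this is at most $N^{-1/8}$. In particular $\int_0^{T^*}\|\nabla U\|_\infty\le2\Lambda+1$. By the continuation principle, $T^*=\infty$, and (b) follows.

\smallskip
\emph{Step 5. Conclusion.} Take $V=U^{l_*}$. By (b), \eqref{pol} and the choice of $e'$,
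$$\int_0^\infty|\nabla v(t,0)-\alpha(t)\,e\otimes e'|\,dt\lesssim\eta'+N_1^{-1/8}.$$
Choose $T$ with $\int_T^\infty\alpha\le\eta'$, and multiply $\alpha$ by a constant so that $\int_0^T\alpha=\Lambda$. This changes the integral over $[0,T]$ by at most $\eta'$. The proposition now follows from \eqref{data} and \eqref{Ul}.
\end{proof}

\section{Proof of the Main Theorems}\label{s5}

\begin{proof}[Proof of Theorem \ref{th1}]
(i) Approximate $U_0$ in $H^m$ by smooth admissible data, obtained by mollifying and then adjusting the mean of $u_0$. By Proposition \ref{key}, the corresponding solutions are global and satisfy \eqref{keyest}. By Lemma \ref{compare}, they converge in $C([0,\infty);L^2)$. The limit $U$ is a solution and satisfies \eqref{keyest} and \eqref{decay}. Each block $U_j$ is continuous in time and tends to zero in $L^2$ as $t\to\infty$. The first term in \eqref{keyest} therefore shows that $U\in C([0,\infty);H^m)$ and $\|U(t)\|_m\to0$. Uniqueness follows from Lemma \ref{compare}.

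(ii) Let $\delta\in(0,1)$. We take $\Lambda$ large depending on $\delta$, and then $\eta$ small depending on $\Lambda$ and $\delta$. Let $V$ be given by Proposition \ref{background}. For small $\eta$ we have $\|V(0)\|_m\le\delta/2$ and, by Lemma \ref{sob}, $\|V(T)\|_m\le1$.

Consider \eqref{ray} along the stationary path $x=0$, with terminal data $n_0=e\times e'$ and $e'-\Lambda e$. Since $w\cdot n_0=0$, Lemma \ref{damping} gives $\int_0^T\mu\,dt\lesssim_\Lambda\eta$. If $\nabla v$ were exactly $\alpha\,e\otimes e'$ and $\mu$ were zero, the solution would be
$$\xi\equiv n_0,\qquad b(t)=e'-e\int_0^t\alpha .$$
Gronwall's inequality thus gives $|\xi(0,0)-n_0|+|b(0,0)-e'|\lesssim_\Lambda\eta$. We fix $\eta$ so that the left side is at most $\frac14$. From now on $V$ and $T$ are fixed.

By continuity, we can replace $n_0$ by a nearby unit vector $n$ parallel to a lattice vector, and $e'-\Lambda e$ by a nearby vector $b_*\perp n$ with $|b_*|\ge\Lambda$, in such a way that the solution $(\xi,b^*)$ of \eqref{ray} with terminal data $(n,b_*)$ satisfies
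$$\tfrac12\le|\xi(0,x)|\le2,\qquad|b^*(0,x)|\le2$$
in a neighborhood $\mathcal O$ of the origin. Take a smooth even function $\psi$ supported in $Y(0,\mathcal O)$, with $\|\psi\|_0=c_1\delta$. Then $b=\psi(Y)b^*$ solves \eqref{ray} with $b(T)=\psi b_*$. By conservation of mass, the Jacobian of $Y(0,\cdot)$ lies in $[\frac12,2]$. Hence $\|b(0)\|_0\le4c_1\delta$.

Apply Lemma \ref{wave} with $R_0=2$ and $\KK=\{k\}$, where $k=Nn\in\ZZ$ and $N\to\infty$. Condition \eqref{Q} holds for large $N$, because its left side is fixed. By \eqref{zk}, $\|z_k\|_m\le C(m)\|b(0)\|_0$. So $\|U(0)\|_m\le\delta$ if $c_1=c_1(m)$ is small. On the other hand, let $\Pi$ be the projection onto frequencies of size at least $N/2$. By \eqref{W2},
$$\|u(T)-v(T)\|_m\gtrsim N^m\|\Pi(u-v)(T)\|_0\ge|b_*|\,\|\Pi(\psi\sin(k\cdot x))\|_0-N^{-1/2}.$$
As $N\to\infty$, the right side tends to $|b_*|\|\psi\|_0/\sqrt2$. Hence $\|u(T)\|_m\ge c(m)\Lambda\delta-1$ for large $N$. This is at least $\delta^{-1}$ when $\Lambda$ is large.
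\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If \eqref{DC} holds and $m>2r+3$, Lemma \ref{count} gives $S_m(w)\lesssim\sum_j2^{j(6-2m+4r)}<\infty$. If $m<2r(w)+3$, then \eqref{DC} fails for $r=\frac{m-3}2$, so $q_k$ is unbounded. We saw in Section \ref{s2} that $S_m(w)=\infty$ for $m\le7$. Finally, $r(w)=2$ for almost every $w$ by the Borel--Cantelli lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
As just shown, $S_m(w)<\infty$. Part (i) follows from Theorem \ref{th1}(i) and \eqref{decay}, by approximating the data in $H^M$.

For (ii), take a sequence of frequencies $k\to\infty$ with $\theta_k^2\lesssim|k|^{-2r-2}$. Let $U$ be the global solution with the data $\bar U$ of \eqref{shear}, where $A=\eps_1|k|^{-M}$ and $\eps_1$ is small and fixed. Put $t_k=\tau|k|^{2r+2}$ with $\tau\in(0,1)$. Since $M>2r+3$, we have $t_k\|\nabla\bar U\|_\infty\le1$. Lemma \ref{compare} gives
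$$\|U(t_k)-\bar U\|_0\lesssim A|\theta_k|t_k^{1/2}\lesssim A\tau^{1/2}.$$
For a small fixed $\tau$, it follows that $|\widehat u(t_k,k)|\ge A/4$. Therefore
$$\|U(t_k)\|_s\gtrsim A|k|^s\simeq t_k^{-\frac{M-s}{2r+2}}\|U(0)\|_M .\qedhere$$
\end{proof}

\end{document}
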